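\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\mat}{mat}

\title{Tuza's Conjecture above Minimum Degree $n/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nu(G)$ be the maximum number of edge-disjoint triangles in a graph $G$, and let $\tau(G)$ be the minimum number of edges meeting every triangle. Tuza conjectured that $\tau(G)\le2\nu(G)$. For each $\varepsilon>0$, we prove the conjecture for all sufficiently large $n$-vertex graphs of minimum degree at least $(1/3+\varepsilon)n$, in the stronger form
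\[
 \tau(G)\le(2-c)\nu(G)
\]
with $c=c(\varepsilon)>0$. The best previous degree condition, which follows from a theorem of Liu and Zeng, was $n/2-O(1)$. The main case is $\nu(G)=o(n^2)$. There we reduce to triangles through a set of $O_\varepsilon(\nu(G)/n)$ vertices. We then compare vertex covers and weighted matchings in the neighborhoods of these vertices, giving double weight to the edges in dense regular pairs.
\end{abstract}

\section{Introduction}

A triangle packing of a graph $G$ is a family of pairwise edge-disjoint triangles, and a triangle cover is a set of edges meeting every triangle. Write $\nu(G)$ for the maximum size of a packing and $\tau(G)$ for the minimum size of a cover. The edges of a maximum packing form a cover, so $\nu(G)\le\tau(G)\le3\nu(G)$. In 1981, Tuza~\cite{Tuza1984,Tuza1990} conjectured that every graph satisfies
\begin{equation}\label{eq:tuza}
 \tau(G)\le2\nu(G).
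\end{equation}
Equality holds for $K_4$ and $K_5$. The conjecture is open in general. Haxell~\cite{Haxell} proved it with the constant $66/23$ in place of $2$. After improvements by Yi~\cite{Yi} and Wang~\cite{Wang}, Vuong~\cite{Vuong} obtained $8/3$. We study which conditions on the minimum degree $\delta(G)$ of an $n$-vertex graph force~\eqref{eq:tuza}.

Tuza~\cite{Tuza1990} proved~\eqref{eq:tuza} for graphs with at least $7n^2/16$ edges, and hence when $\delta(G)\ge7n/8$. Chahua and Guti\'errez~\cite{CG} proved it for split graphs with $\delta(G)\ge3n/5$. Recently, Liu and Zeng~\cite{LZ} proved it for all sufficiently large graphs with at least $n^2/4-bn$ edges, for any fixed $b<2$. Their theorem applies when $\delta(G)>n/2-4$. Our main result lowers the coefficient of $n$ from $1/2$ to any constant above $1/3$.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there are $c>0$ and $n_0$ such that every graph $G$ on $n\ge n_0$ vertices with $\delta(G)\ge(1/3+\varepsilon)n$ satisfies
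\[
 \tau(G)\le(2-c)\nu(G).
\]
In particular, Tuza's conjecture holds for $G$.
\end{theorem}

The bound $(2-c)\nu(G)$ fails if $1/3$ is replaced by a constant below $1/4$. Moreover, proving~\eqref{eq:tuza} for large graphs under every linear minimum degree condition would prove the whole conjecture. See Remark~\ref{rem:lower}.

The proof depends on the size of $\nu(G)$. Most of our work concerns graphs with few edge-disjoint triangles.

\begin{theorem}\label{thm:small}
For every $0<\varepsilon<1$ there are $\beta>0$ and $n_0$ such that every graph $G$ on $n\ge n_0$ vertices with $\delta(G)\ge(1/3+\varepsilon)n$ and $\nu(G)\le\beta n^2$ satisfies
\[
 \tau(G)\le\left(2-\frac{\varepsilon}{800}\right)\nu(G).
\]
\end{theorem}

A graph with about $n^2/4$ edges and few edge-disjoint triangles is close to a complete bipartite graph, and the proof in~\cite{LZ} relies on this structure. It is not available in Theorem~\ref{thm:small}. For example, $G$ may be close to a blow-up of $C_5$, or to a dense random subgraph of one.

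For the remaining graphs we use fractional packings. A fractional packing gives each triangle a nonnegative weight so that the triangles through any edge have total weight at most one. A fractional cover gives each edge a nonnegative weight so that every triangle has total weight at least one. By linear programming duality, the maximum weight of a fractional packing equals the minimum weight of a fractional cover. We denote this value by $\nu^*(G)$. Krivelevich~\cite{Krivelevich} proved that $\tau(G)\le2\nu^*(G)$. Haxell and R\"odl~\cite{HR} proved that
\begin{equation}\label{eq:HR}
 0\le\nu^*(G)-\nu(G)=o(n^2)
\end{equation}
uniformly over $n$-vertex graphs. When $\nu(G)$ is quadratic, the error in~\eqref{eq:HR} is absorbed by the following estimate.

\begin{theorem}\label{thm:fractional}
Every graph $G$ on $n\ge1$ vertices satisfies
\[
 \tau(G)\le2\nu^*(G)-\frac{\nu^*(G)^3}{16000\,n^4}.
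\]
\end{theorem}

This is a quantitative form of an argument of Liu and Zeng~\cite[Section~3, Case~1]{LZ}, who treated $\nu(G)\ge10^{-5}n^2$, and our proof uses their key lemma. Yuster~\cite{Yuster} had obtained a saving of this kind for dense graphs in which every cover contains nearly half of the edges. By a construction of Baron and Kahn~\cite{BK}, the saving must depend on the density.

Tuza's conjecture is also known for planar graphs~\cite{Tuza1990}, $4$-colorable graphs~\cite{ABT}, graphs of maximum average degree below seven~\cite{Puleo}, threshold graphs~\cite{Bonamy}, and random graphs~\cite{KP}. For tripartite graphs, Haxell and Kohayakawa~\cite{HK} obtained a constant below two.

All graphs are finite and simple. We write $\vc(L)$ for the minimum size of a vertex cover of a graph $L$, and $\mat(L)$ for the maximum size of a matching. For a set $F$ of edges, $e_F(X)$ counts its edges inside $X$, and $e_F(X,Y)$ counts those between disjoint sets $X$ and $Y$.

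In Section~\ref{sec:fractional}, we prove Theorem~\ref{thm:fractional} and deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:small}. Section~\ref{sec:small} reduces Theorem~\ref{thm:small} to a statement about matchings, Lemma~\ref{lem:relaxed}. We prove that lemma in Section~\ref{sec:matchings}.

\section{Proofs of Theorems~\ref{thm:fractional} and~\ref{thm:main}}\label{sec:fractional}

We round a minimum fractional cover in three ways. A weighted average of the three costs is at most $2\nu^*(G)$ by complementary slackness, which is used in the same way in~\cite{Krivelevich,CDMMS}. One of the covers can then be improved by the following lemma of Liu and Zeng~\cite[Lemma~2.4]{LZ}. We include a short proof with a weaker constant.

\begin{lemma}\label{lem:LZ}
Let $J$ be a graph on $n$ vertices, and let $F\subseteq E(J)$ contain at most one edge of each triangle. If $h=|E(J)\setminus F|$, then $\tau(J)\le h-h^3/(324n^4)$.
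\end{lemma}

\begin{proof}
We may assume $h>0$. Let $H=E(J)\setminus F$ and $k=\lceil4n^2/h\rceil$. Since $h\le n^2/2$, we have $k\le9n^2/(2h)$.

The graph formed by $F$ is triangle-free. As long as its remaining part has a vertex of degree at least $n/k$, remove the neighborhood of such a vertex. This removes at most $k$ sets, none of which spans an edge of $F$. The remaining vertices span at most $n^2/(2k)$ edges of $F$, and we split them at random into $k$ sets. Allowing empty sets, we obtain a partition $P_1,\ldots,P_{2k}$ of $V(J)$ with $\sum_ie_F(P_i)\le n^2/(2k^2)$.

Choose a bipartition $V(J)=A\cup A'$ with $e_H(A,A')\ge h/2$. For independent uniform indices $i$ and $j$, let $X=P_i\cap A$ and $Y=P_j\cap A'$. Then
\[
 \mathbb E\bigl[e_H(X,Y)-e_F(X)-e_F(Y)\bigr]
 \ge\frac h{8k^2}-\frac{n^2}{4k^3}
 \ge\frac h{16k^2}\ge\frac{h^3}{324n^4}.
\]
Keep the edges of $H$ between $X$ and $Y$, and keep the edges of $F$ that lie inside neither $X$ nor $Y$. A triangle of kept edges would have two edges in $H$. It would therefore lie in $X\cup Y$, where the kept graph is bipartite. Thus the other $h-e_H(X,Y)+e_F(X)+e_F(Y)$ edges form a cover.
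\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fractional}]
Write $\nu^*=\nu^*(G)$. Let $w$ be a minimum fractional cover and $g$ a maximum fractional packing. Define $f_1(0)=0$, $f_1(t)=1/2$ for $0<t<1/2$, and $f_1(t)=1$ for $t\ge1/2$. Let $f_2$ and $f_3$ be the indicator functions of $[1/3,\infty)$ and $[1/4,\infty)$. Put $C_i=\sum_ef_i(w_e)$, and let $h$ count the edges with weight in $[1/4,1/2]$.

A triangle whose weights are all below $1/2$ has no edge of weight zero. We therefore obtain a cover by deleting the edges of weight at least $1/2$ and making the edges with weight in $(0,1/2)$ bipartite. This gives $\tau(G)\le C_1$. Every triangle has an edge of weight at least $1/3$, so $\tau(G)\le C_2$. Finally, once the edges of weight above $1/2$ are deleted, no triangle has two edges of weight below $1/4$. Lemma~\ref{lem:LZ} then gives $\tau(G)\le C_3-h^3/(324n^4)$.

Let $f=(4f_1+f_2+f_3)/6$. By complementary slackness, the triangles through an edge of positive weight have total $g$-weight one. Since $f(0)=0$, we obtain
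\begin{equation}\label{eq:average}
 \tau(G)+\frac{h^3}{1944n^4}\le\sum_ef(w_e)=\sum_Tg_T\sum_{e\in E(T)}f(w_e).
\end{equation}

Consider a triangle $T$ with $g_T>0$. Its three weights sum to one, so their $f_1$-values sum to at most two. If one weight is below $1/4$, the same holds for $f_2$ and $f_3$. If all weights lie in $[1/4,1/2)$, the sums for $f_1,f_2,f_3$ are at most $3/2,3,3$. The only other possibility is that the weights are $1/4,1/4,1/2$, and then the sums are $2,1,3$. In each case the inner sum in~\eqref{eq:average} is at most two.

If $T$ has no weight in $[1/4,1/2]$, then two of its weights are below $1/4$, and the inner sum is at most $(8+1+1)/6=5/3$. Triangles with no such weight have total $g$-weight at least $\nu^*-h$. Hence
\[
 \tau(G)\le2\nu^*-\frac13\max\{\nu^*-h,0\}-\frac{h^3}{1944n^4}.
\]
If $h\ge\nu^*/2$, the last term gives the required saving. Otherwise the middle term saves at least $\nu^*/6$, which suffices because $\nu^*\le n^2$.
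\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\varepsilon<1$. Take $\beta$ from Theorem~\ref{thm:small}, which covers the case $\nu(G)\le\beta n^2$. Suppose that $\nu(G)>\beta n^2$. For large $n$, equation~\eqref{eq:HR} gives $\nu^*(G)\le\nu(G)+\beta^3n^2/64000$. By Theorem~\ref{thm:fractional} and $\nu(G)\le n^2$,
\[
 \tau(G)\le2\nu(G)+\frac{\beta^3n^2}{32000}-\frac{\beta^3n^2}{16000}
 \le\left(2-\frac{\beta^3}{32000}\right)\nu(G).
\]
Thus we may take $c=\min\{\varepsilon/800,\beta^3/32000\}$.
\end{proof}

\begin{remark}\label{rem:lower}
Let $F$ be a graph with a proper $k$-coloring, where $k\ge2$. Add disjoint independent sets $A_1,\ldots,A_k$ of size $m$. Join $A_1$ completely to $A_2\cup\cdots\cup A_k$, and join the vertices of color $i$ completely to $A_i$. This creates no new triangle, and the resulting $n$-vertex graph has minimum degree at least $m=(n-|V(F)|)/k$. Hence, if~\eqref{eq:tuza} holds for all large graphs with $\delta(G)\ge an$ for some $a<1/k$, then it holds for all $k$-colorable graphs. Taking $F=K_4$ gives graphs with $\delta(G)\ge n/4-1$ and $\tau(G)=2\nu(G)=2$.
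\end{remark}

\section{Proof of Theorem~\ref{thm:small}}\label{sec:small}

We first find a small set $S$ of vertices and a set $Q$ of edges such that every triangle contains a vertex of $S$ or an edge of $Q$. Each edge of $Q$ will contribute one to the cover and one to the packing. The triangles through a vertex of $S$ correspond to edges in its neighborhood, so packing them amounts to choosing edge-disjoint matchings. We relax this problem by allowing edges in dense regular pairs to be reused.

Recall that a pair $(A,A')$ of disjoint vertex sets is $\rho$-regular if its density differs by less than $\rho$ from that of $(X,X')$ whenever $X\subseteq A$, $X'\subseteq A'$, $|X|>\rho|A|$, and $|X'|>\rho|A'|$. We use the degree form of Szemer\'edi's regularity lemma~\cite[Theorem~1.10]{KS}.

\begin{lemma}\label{lem:regularity}
For every $0<\rho<1/2$ there is a positive integer $K$ with the following property. Every sufficiently large graph $J$ has a spanning subgraph $J'$ and a vertex partition $V_0,V_1,\ldots,V_k$ with $k\le K$ such that
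\begin{itemize}
\item $|V_0|\le\rho|V(J)|$, and $V_1,\ldots,V_k$ have equal size and are independent in $J'$;
\item $d_{J'}(x)\ge d_J(x)-3\rho|V(J)|$ for every vertex $x$;
\item for $1\le a<b\le k$, the pair $(V_a,V_b)$ either has no edges in $J'$ or is $\rho$-regular in $J'$ with density greater than $2\rho$.
\end{itemize}
\end{lemma}

Fix $0<\varepsilon<1$. Let $\gamma=\varepsilon/20$ and $\rho=\varepsilon\gamma/24000$, take $K$ from Lemma~\ref{lem:regularity}, and let $\beta=\gamma\rho^2/(12K)$. Let $G$ satisfy the hypotheses of Theorem~\ref{thm:small}, and write $\nu=\nu(G)$. We assume that $n$ is sufficiently large. In particular, $K^2\le\rho n$ and $\gamma n\ge2$.

\subsection{Removing edges in many triangles}

Let $P$ be the set of $3\nu$ edges used by a maximum packing. Every triangle has an edge in $P$. Let $S$ consist of the vertices incident with at least $\gamma n$ edges of $P$, and put $s=|S|$. Then
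\begin{equation}\label{eq:s}
 s\le\frac{6\nu}{\gamma n}\le\frac{\rho^2n}{2K}\le\gamma n.
\end{equation}
Let $Q$ be the set of edges of $G-S$ whose endpoints have at least $\varepsilon n$ common neighbors in $G$. Let $B_0$ be obtained from $G-S$ by deleting $Q$.

The next claim uses the fact that, above minimum degree $n/3$, each triangle has an edge in linearly many triangles. This fact also underlies the linear removal lemma of Fox and Wigderson~\cite{FW}.

\begin{claim}\label{clm:base}
We have $Q\subseteq P$. The graph $B_0$ is triangle-free and $\delta(B_0)\ge(1/3+\varepsilon-2\gamma)n$.
\end{claim}

\begin{proof}
Suppose that $xy\in Q\setminus P$. For each common neighbor $z$ of $x$ and $y$, one of $xz,yz$ lies in $P$. This is impossible, since fewer than $2\gamma n<\varepsilon n$ edges of $P$ meet $\{x,y\}$. Hence $Q\subseteq P$, and each vertex meets fewer than $\gamma n$ edges of $Q$. Together with~\eqref{eq:s}, this proves the degree bound.

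Now consider any triangle of $G$. A vertex adjacent to $j$ of its vertices is a common neighbor of $\binom j2\ge j-1$ of its pairs. The sizes of the three common neighborhoods therefore sum to at least $3\delta(G)-n\ge3\varepsilon n$. If the triangle avoids $S$, it follows that one of its edges lies in $Q$.
\end{proof}

Call a packing \emph{rooted} if each of its triangles has one vertex in $S$ and the opposite edge in $B_0$. Such a packing uses few edges at every vertex outside $S$, so we can extend the edges of $Q$ greedily. Separating a small exceptional set and extending edges in this way follows Bai, He, Ma and Yan~\cite[Lemma~4.1]{BHMY}, who work with graphs close to a Tur\'an graph.

\begin{lemma}\label{lem:extend}
Every rooted packing $\mathcal P$ satisfies $|\mathcal P|+|Q|\le\nu$.
\end{lemma}

\begin{proof}
For each $xy\in Q$ in turn, we add a triangle $xyz$ such that $xz$ and $yz$ are unused edges of $B_0$. We call $z$ its tip, and require that $z$ has previously been a tip fewer than $\gamma n$ times.

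Consider a vertex $x\notin S$ at any stage. At most $s$ of its edges go to $S$, and at most $\gamma n$ lie in $Q$. The packing $\mathcal P$ uses at most $s$ edges of $B_0$ at $x$, since each of its triangles through $x$ also uses an edge from $x$ to $S$. The added triangles use at most $2(\gamma n+1)$ edges of $B_0$ at $x$ when $x$ is the tip, and at most $\gamma n$ otherwise. Thus at most $6\gamma n+2\le7\gamma n$ edges at $x$ are unavailable.

By~\eqref{eq:s}, at most $|Q|/(\gamma n)\le3\nu/(\gamma n)\le\gamma n$ vertices have been a tip too often. Hence at most $15\gamma n<\varepsilon n$ common neighbors of $x$ and $y$ are excluded, and a tip can always be chosen.
\end{proof}

\subsection{A relaxed packing problem}\label{sec:relaxed}

We describe the relaxation in general form. Let $B$ be a triangle-free graph on a set $V$ of size $N$, with a partition $V=V_1\cup\cdots\cup V_k$. Some unordered pairs of distinct parts are designated as \emph{good}. Let $R$ be the graph on $V$ that contains all possible edges between the two parts of each good pair. We call the edges of $R$ \emph{free}, whether or not they belong to $B$. The edges of $B$ outside $R$ are \emph{scarce}. Let $U_1,\ldots,U_s$ be subsets of $V$. For some $0<\alpha\le1$, we assume that
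\begin{equation}\label{eq:hypotheses}
 \delta(B\cap R)\ge(1/3+\alpha)N
 \qquad\text{and}\qquad
 |U_i|\ge N/3\quad(1\le i\le s).
\end{equation}

A \emph{relaxed packing} is a sequence $M_1,\ldots,M_s$ in which $M_i$ is a matching of $(B\cup R)[U_i]$ and no scarce edge belongs to two of the matchings. Let $\mu$ be the maximum of $\sum_i|M_i|$ over all relaxed packings. The corresponding covering number is
\begin{equation}\label{eq:theta}
 \theta=\min_{D\subseteq E(B)}\left(|D|+\sum_{i=1}^s\vc\bigl(B[U_i]-D\bigr)\right).
\end{equation}

\begin{lemma}\label{lem:relaxed}
Under the assumptions above, $\theta\le(2-\alpha/200)\mu+k^2s$.
\end{lemma}

We prove this lemma in Section~\ref{sec:matchings}. To use it, apply Lemma~\ref{lem:regularity} to $B_0$, obtaining a subgraph $B_0'$ and a partition $V_0,\ldots,V_k$. Let $V=V_1\cup\cdots\cup V_k$ and $B=B_0[V]$. A pair $(V_a,V_b)$ with $1\le a<b\le k$ is good if it contains an edge of $B_0'$. Write $S=\{v_1,\ldots,v_s\}$, and let $U_i$ be the set of neighbors of $v_i$ in $V$. By Claim~\ref{clm:base} and~\eqref{eq:s},
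\[
 \delta(B\cap R)\ge(1/3+\varepsilon-2\gamma-4\rho)n,
 \qquad
 |U_i|\ge(1/3+\varepsilon-\gamma-\rho)n.
\]
Since $N\le n$, condition~\eqref{eq:hypotheses} holds with $\alpha=\varepsilon/2$.

Delete from $G$ the edges of $Q$, the edges inside $S$, and the edges between $S$ and $V_0$. By Claim~\ref{clm:base}, each remaining triangle consists of a vertex $v_i$ and an edge of $B[U_i]$. For any $D\subseteq E(B)$, we cover these triangles by $D$ together with the edges from each $v_i$ to a vertex cover of $B[U_i]-D$. Therefore
\begin{equation}\label{eq:cover-transfer}
 \tau(G)\le|Q|+s^2+\rho sn+\theta.
\end{equation}

\subsection{Returning to edge-disjoint triangles}

Since $s$ is much smaller than the size of a part, regularity lets us replace almost all free edges of a relaxed packing by distinct edges of $B$.

\begin{lemma}\label{lem:rounding}
There is a rooted packing of size at least $\mu-\rho sn$.
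\end{lemma}

\begin{proof}
Let $\ell$ be the common size of $V_1,\ldots,V_k$. Since $N\ge n/2$, equation~\eqref{eq:s} gives $s\le\rho^2\ell$. Take a relaxed packing $M_1,\ldots,M_s$ of total size $\mu$. For each $i$ in turn, we keep the scarce edges of $M_i$ and replace its free edges as follows.

Let $m_{ab}$ count the free edges of $M_i$ between $V_a$ and $V_b$, and let $A_a$ be the set of vertices of $V_a$ covered by free edges of $M_i$. Thus $|A_a|=\sum_bm_{ab}$. Consider matchings in $B_0'[A_1\cup\cdots\cup A_k]$ that use no edge chosen at an earlier step and have at most $m_{ab}$ edges between $A_a$ and $A_b$ for all $a,b$. Choose a maximal one, and suppose that it has $m_{ab}-d_{ab}$ edges between these sets. The set $X_a\subseteq A_a$ of vertices it leaves uncovered has size $\sum_bd_{ab}$.

Suppose that $d_{ab}>0$ and $|X_a|,|X_b|>\rho\ell$. The pair $(V_a,V_b)$ is good, so $B_0'$ has more than $\rho|X_a||X_b|\ge s|X_a|$ edges between $X_a$ and $X_b$. Earlier steps used at most $s$ edges at each vertex. One of these edges is therefore unused, contrary to maximality. Hence each pair with $d_{ab}>0$ has an index, say $a$, with $|X_a|\le\rho\ell$. It follows that
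\[
 \sum_{a<b}d_{ab}\le\sum_{a:\,|X_a|\le\rho\ell}|X_a|\le\rho k\ell\le\rho n.
\]

We obtain a matching in $B[U_i]$ of size at least $|M_i|-\rho n$. The replacement edges are free, so they differ from all the scarce edges that we keep. Thus the $s$ new matchings are pairwise edge-disjoint. Joining the $i$th matching to $v_i$ gives the required packing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Lemmas~\ref{lem:extend} and~\ref{lem:rounding} give $|Q|+\mu\le\nu+\rho sn$. We apply Lemma~\ref{lem:relaxed} with $\alpha=\varepsilon/2$ in~\eqref{eq:cover-transfer}. Since $s\le\rho n$ and $k^2\le\rho n$, we obtain
\[
 \tau(G)\le\left(2-\frac\varepsilon{400}\right)(|Q|+\mu)+3\rho sn
 \le\left(2-\frac\varepsilon{400}\right)\nu+5\rho sn.
\]
By~\eqref{eq:s}, the last term is at most $30\rho\nu/\gamma=\varepsilon\nu/800$.
\end{proof}

\section{Proof of Lemma~\ref{lem:relaxed}}\label{sec:matchings}

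Throughout this section, we work in the general setting of Section~\ref{sec:relaxed} and assume~\eqref{eq:hypotheses}. We choose the matchings one at a time, deleting their scarce edges as we go. Comparing a matching with a vertex cover in a neighborhood is a standard way to prove cases of Tuza's conjecture; see~\cite{HK,ABT,Puleo}. Here the free edges need not be deleted. A matching with $p$ scarce and $q$ free edges has a budget of $2(p+q)$, of which $p$ is spent on deletions and $p+2q$ remains for the vertex cover. We therefore give scarce edges weight one and free edges weight two.

\subsection{A bound for one neighborhood}

Let $L$ be a graph with positive integer edge weights $\omega$. A \emph{half-integral matching} is a collection of vertex-disjoint edges and odd cycles. Its value is the weight of its single edges plus half the weight of its cycles. A \emph{half-integral cover} is a function $y\colon V(L)\to\{0,1/2,1,3/2,\ldots\}$ such that $y(a)+y(b)\ge\omega(ab)$ for every edge $ab$. Its value is $\sum_ay(a)$. We use the following standard form of duality for fractional matchings; see~\cite[Chapter~30]{Schrijver}.

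\begin{lemma}\label{lem:duality}
The maximum value of a half-integral matching equals the minimum value of a half-integral cover. If both are optimal, then $y(a)+y(b)=\omega(ab)$ for every edge $ab$ of the half-integral matching, including the edges of its cycles.
\end{lemma}

We first record what this gives for unit weights.

\begin{lemma}\label{lem:unweighted}
Every subgraph $L$ of $B$ satisfies $\vc(L)\le\frac53\mat(L)$.
\end{lemma}

\begin{proof}
Give every edge weight one. Let $y$ be an optimal half-integral cover, of value $t$, and let $W=\{a:y(a)=1/2\}$. Since $\delta(B)\ge N/3$, some vertex has a set $I$ of at least $|W|/3$ neighbors in $W$. This set is independent because $B$ is triangle-free. Hence $\{a:y(a)\ge1\}\cup(W\setminus I)$ is a vertex cover of $L$, and $\vc(L)\le4t/3$. Each odd cycle of $L$ has length at least five, so it contains a matching whose size is at least $4/5$ of its value. Lemma~\ref{lem:duality} now gives $\mat(L)\ge4t/5$.
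\end{proof}

The weights one and two give an alternative. Either we can afford to cover the whole neighborhood, including the edges deleted earlier, or we can cover its remaining edges with a linear saving.

\begin{lemma}\label{lem:local}
Let $U\subseteq V$ have size at least $N/3$, and let $L$ be obtained from $B[U]$ by deleting some scarce edges. Then $L\cup R[U]$ has a matching with $p$ scarce and $q$ free edges such that
\begin{equation}\label{eq:whole}
 \vc(B[U])\le p+2q+k^2
\end{equation}
or
\begin{equation}\label{eq:saving}
 \vc(L)\le p+2q+k^2-\alpha N.
\end{equation}
\end{lemma}

\begin{proof}
Give scarce edges weight one and free edges weight two. Let $\mathcal M$ be an optimal half-integral matching of $L$, and let $y$ be an optimal half-integral cover. Denote their common value by $t$. Let $h$ be the number of cycles in $\mathcal M$ whose edges are all scarce.

We first turn $\mathcal M$ into a matching. In each of its other cycles, select one free edge. Suppose that two selected edges $ab$ and $a'b'$ lie in the same good pair, with $a$ and $a'$ in the same part. Replacing them by the free edges $ab'$ and $a'b$ joins the two odd cycles into an even cycle of the same total weight. One of its two perfect matchings has at least half this weight, so we lose no value by taking it. We pair off cycles in this way until at most one selected edge remains in each good pair. From every remaining odd cycle, delete an edge, split the resulting path into two matchings, and take the heavier one. This loses at most $1/2$ on each of the $h$ cycles with only scarce edges, and at most one on each of the at most $k^2$ others. The resulting matching in $L\cup R[U]$ satisfies
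\begin{equation}\label{eq:matching-weight}
 p+2q\ge t-h/2-k^2.
\end{equation}

To bound the vertex cover numbers, define
\[
 Y=\{a\in U:y(a)\ge1\},\qquad
 Z=\{a\in U:y(a)\ge3/2\},\qquad
 W=\{a\in U:y(a)=1/2\}.
\]
On each of the $h$ cycles with only scarce edges, consecutive values of $y$ sum to one. These cycles are odd, so they lie in $W$. If $U\setminus Y$ is independent in $B$, then $h=0$ and $\vc(B[U])\le|Y|\le t$. In this case~\eqref{eq:matching-weight} gives~\eqref{eq:whole}.

Suppose now that $U\setminus Y$ contains an edge of $B$. Let $\Omega=(V\setminus U)\cup Z$ and $d=(1/3+\alpha)N$. Every free edge of $B[U]$ belongs to $L$ and has weight two. Thus, for $a\in U\setminus Y$, all neighbors of $a$ in $B\cap R$ lie in $\Omega$, and there are at least $d$ of them. The two ends of an edge in $U\setminus Y$ have disjoint neighborhoods in $B$. Hence $|\Omega|=2d+r$ for some $r\ge0$. Since $|\Omega|\le2N/3+|Z|$, it follows that
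\begin{equation}\label{eq:Z}
 |Z|\ge r+2\alpha N.
\end{equation}
Also, $W$ is disjoint from $\Omega$ and $|\Omega|\ge2N/3$, so $|W|\le|\Omega|/2$.

For any $W'\subseteq W$, averaging over $\Omega$ gives a vertex whose neighborhood in $B$ contains at least
\begin{equation}\label{eq:independent}
 \frac{d|W'|}{|\Omega|}=\frac{|W'|}2-\frac{r|W'|}{2|\Omega|}\ge\frac{|W'|}2-\frac r4
\end{equation}
vertices of $W'$. These vertices form an independent set. We use this bound twice. First, let $W'$ be the vertex set of the $h$ cycles with only scarce edges. An independent subset of $W'$ has at most $(|W'|-h)/2$ vertices, so $h\le r/2$. Second, take $W'=W$, and call the resulting independent set $I$. Each edge of $L$ meets $Y$ or lies inside $W$, so $Y\cup(W\setminus I)$ is a vertex cover of $L$. Since $t\ge|Y|+|Z|/2+|W|/2$, equations~\eqref{eq:Z} and~\eqref{eq:independent} give
\[
 \vc(L)+\frac h2\le|Y|+\frac{|W|}2+\frac r2
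 \le t-\frac{|Z|-r}2\le t-\alpha N.
\]
Together with~\eqref{eq:matching-weight}, this proves~\eqref{eq:saving}.
\end{proof}

\subsection{Combining the neighborhoods}

Let $\mu_0=\sum_i\mat(R[U_i])$ be the maximum size of a relaxed packing that uses only free edges. Then $\mu_0\le\mu$. We prove two bounds on $\theta$, one useful when $\mu-\mu_0$ is large and the other when it is small.

Both proofs use the following procedure. Start with $D_0=\varnothing$. At step $i$, let $L_i=B[U_i]-D_{i-1}$ and choose a matching $M_i$ in $L_i\cup R[U_i]$. Obtain $D_i$ by adding the scarce edges of $M_i$ to $D_{i-1}$. Let $p_i$ and $q_i$ count the scarce and free edges of $M_i$, and put $p=\sum_ip_i$ and $q=\sum_iq_i$. Whatever matchings are chosen, they form a relaxed packing. Taking $D=D_s$ in~\eqref{eq:theta}, we have
\begin{equation}\label{eq:procedure}
 p+q\le\mu,\qquad q\le\mu_0,\qquad \theta\le p+\sum_{i=1}^s\vc(L_i).
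\end{equation}

\begin{claim}\label{clm:first}
We have $\theta\le2\mu-\frac\alpha2(\mu-\mu_0)+k^2s$.
\end{claim}

\begin{proof}
Choose each $M_i$ by Lemma~\ref{lem:local}, and let $j$ count the steps at which~\eqref{eq:saving} holds. At the other steps~\eqref{eq:whole} holds, and it also bounds $\vc(L_i)$. By~\eqref{eq:procedure},
\[
 \theta-k^2s\le2p+2q-\alpha Nj.
\]
Alternatively, take $D=\varnothing$ in~\eqref{eq:theta}. Use $\vc(B[U_i])\le N$ at these $j$ steps and~\eqref{eq:whole} at the others. This gives
\[
 \theta-k^2s\le p+2q+Nj.
\]
Adding $\alpha$ times the second inequality to the first eliminates $j$ and yields
\[
 (1+\alpha)(\theta-k^2s)\le(2+\alpha)(p+q)+\alpha q
 \le2(1+\alpha)\mu-\alpha(\mu-\mu_0).
\]
The claim follows because $1+\alpha\le2$.
\end{proof}

\begin{claim}\label{clm:second}
We have $\theta\le\frac{50}{27}\mu+10(\mu-\mu_0)$.
\end{claim}

\begin{proof}
Run the procedure again, now choosing $M_i$ to maximize $\frac9{10}p_i+q_i$. Comparison with a maximum matching of $R[U_i]$ gives $\frac9{10}p_i+q_i\ge\mat(R[U_i])$. Summing over $i$, we find $\mu-p/10\ge\mu_0$, so $p\le10(\mu-\mu_0)$.

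Comparison with a maximum matching of $L_i$ gives $p_i+q_i\ge\frac9{10}\mat(L_i)$. By Lemma~\ref{lem:unweighted}, we have $\vc(L_i)\le\frac{50}{27}(p_i+q_i)$. Substituting these bounds in~\eqref{eq:procedure} proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:relaxed}]
If $\mu-\mu_0\ge\mu/100$, then Claim~\ref{clm:first} gives $\theta\le(2-\alpha/200)\mu+k^2s$. Otherwise Claim~\ref{clm:second} gives
\[
 \theta\le\left(\frac{50}{27}+\frac1{10}\right)\mu\le1.96\mu\le\left(2-\frac\alpha{200}\right)\mu.\qedhere
\]
\end{proof}

\end{document}
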